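\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{formula}{Main Formula}

\newcommand{\m}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The slope of the Verlinde bundles via a Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short finite-dimensional proof of the Marian--Oprea--Pandharipande formula for the slope of the Verlinde bundle is given, in every rank and level. Theta functions of all levels are viewed as functions on a single $\mathbb C^{\star}$-bundle, which carries a holomorphic symmetric tensor and a volume form. The slope follows from the product rule for the associated Laplacian. Neither conformal blocks nor projective flatness are used.
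\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The slope formula}
Fix $g\geq 2$ and $r\geq 1$, and write
$$\nu:\mathcal U_g(r,r(g-1))\to\m_g$$
for the family of moduli spaces of semistable bundles of rank $r$ and degree $r(g-1)$ on smooth complex curves of genus $g$. The bundles which admit a nonzero section form the theta divisor. The corresponding line bundle $\Theta_r$ is the inverse determinant of cohomology, and the Verlinde complexes are
$$\mathbb V_{r,k}=\mathbf R\nu_{\star}(\Theta_r^k).$$
They are vector bundles in positive level $k$. We denote the slope $c_1/\rank$ by $\mu$, the Hodge bundle by $\mathbb E$, and set $\lambda=c_1(\mathbb E)$. Our purpose is to give a simple proof of the following result of Marian, Oprea and Pandharipande \cite{MOP}.

\begin{formula}
For all $r,k\geq 1$, we have in $H^2(\m_g,\mathbb Q)$
\begin{equation}\label{main}
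\mu(\mathbb V_{r,k})=\frac{r(k^2-1)}{2(k+r)}\,\lambda .
\end{equation}
With the denominators $\rank\mathbb V_{r,k}$ and $k+r$ cleared, the identity holds for all $k\in\mathbb Z$.
\end{formula}

The substance of the formula lies in the case of trivial determinant. Let $\cL$ be the determinant line bundle on $\nu:\mathcal{SU}_g(r,\cO)\to\m_g$, normalized to be trivial along the section given by $\cO^{\oplus r}$. Thus, for a family $\cE$ of $SL_r$-bundles on the fibers of a family of curves $\pi$,
\begin{equation}\label{defL}
\cL=(\det\mathbf R\pi_{\star}\cE)^{-1}\otimes(\det\mathbb E)^{r}.
\end{equation}

\begin{theorem}\label{sl}
For $r\geq2$ and $k\geq 1$, we have
$$\mu(\nu_{\star}\cL^k)=-\frac{k(r^2-1)}{2(k+r)}\,\lambda .$$
\end{theorem}

To prove the Theorem, we restrict to a complete curve $S\to\m_g$, with local coordinate $s$. Over the stable locus, let $P$ be the complement of the zero section in $\cL^{\vee}$, and let $e$ be its Euler vector field. Sections of $\cL^k$ are functions of degree $k$ on $P$. The argument has three steps:
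\begin{itemize}
\item[(i)] By Riemann--Roch, a local frame of $(\det\mathbb E)^{r^2-1}$ gives a volume form of degree $2r$ on $P$.
\item[(ii)] The curvature of the universal bundle gives a holomorphic symmetric tensor $Q$ on $P$ with $Q(ds)=e$.
\item[(iii)] By the product rule, $f\mapsto\dv(Q\,df)\,ds$ is $2(k+r)$ times a connection on $\nu_{\star}\cL^k$. Multiplying the frame by $u$ adds $k\,du/u$ to this operator.
\end{itemize}
These steps account for the three factors $r^2-1$, $2(k+r)$ and $k$ in Theorem \ref{sl}.

We also recover the companion formula of \cite{MOP} for the pushforward $\mathbb W_{2r,k}$ of $\Theta_{2r}^k$ from the moduli space $\mathcal{SU}_g(2r,\omega^r)$ of bundles with pluricanonical determinant.

\begin{theorem}\label{pluri}
For $r,k\geq1$, we have
$$\mu(\mathbb W_{2r,k})=\frac{k(2rk+1)}{2(k+2r)}\,\lambda .$$
\end{theorem}

We work over smooth curves throughout. The separate result of \cite{MOP} on conformal blocks over $\overline{\m}_{g,n}$ is not treated here.

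\vskip.1in
\noindent{\bf Related work.}
The finite-dimensional argument of \cite{MOP} covers rank $2$, and rests on strange duality, projective flatness and the Verlinde formula. In arbitrary rank, \cite{MOP} derives \eqref{main} from Tsuchimoto's theorem on conformal blocks \cite{T} and from Laszlo's comparison of conformal blocks with theta functions in families \cite{La}. The closest finite-dimensional calculation is due to Andersen and Poulsen \cite{AP}, who express the curvature of the Hitchin connection through the Weil--Petersson form. It builds on the construction of that connection, on a curvature formula of Andersen and Gammelgaard, and on the second variation of an explicit Ricci potential. None of these results is needed below. We also avoid the theorems of Narasimhan--Seshadri and Quillen, and the vanishing of $H^0(T)$ and $H^1(\cO)$ on the stable locus. The standard facts that we do use are listed in Section \ref{notation}.

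Several ideas are borrowed. The operator in (iii) is a version of the heat operator of Hitchin \cite{Hi}, which has an abelian precursor in \cite{W}. Its symbol $G$, and the relation of $G$ to the Kodaira--Spencer class expressed in Proposition \ref{curv}, are Hitchin's. Lifts of the symbol to the symmetric square of the Atiyah algebra were studied by Faltings \cite{F} and by Sun and Tsai \cite{ST}. The constructions of \cite{ST} and \cite{BBMP} use the trace complex, and yield a heat operator modulo functions on the base, an ambiguity which leaves the slope undetermined. The tensor $Q$ plays the role of the isomonodromy Hamiltonian, whose quantization by loop groups is explained in \cite{BF}. The device of writing operators on densities of all weights as a single ``div grad'' in one more dimension is due to Khudaverdian and Voronov \cite{KV}. Finally, the reduction in Section \ref{red} is a shortened form of the one in \cite{MOP}.

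The contribution of this note is the direct construction of $Q$, free of any ambiguity from the base, together with the observation that its Laplacian computes the slope.

\section{Reduction to trivial determinant}\label{red}

In this section, we deduce the Main Formula and Theorem \ref{pluri} from Theorem \ref{sl}.

\subsection{Notation and standard facts}\label{notation}
Since $H^2(\m_2,\mathbb Q)=0$, we assume $g\geq3$. Then $\Pic(\m_g)\otimes\mathbb Q$ is spanned by $\lambda$, see \cite{AC}. In the Satake compactification of $\m_g$, the class $\lambda$ is ample and the boundary has codimension at least $2$. Hence there is a family of smooth curves
$$\mathcal C\to S$$
over a smooth connected projective curve, with $\deg\lambda>0$. It suffices to prove all formulas over $S$, which we may replace by a finite cover. We identify divisor classes on $S$ with their degrees, and write
$$\mathcal U,\qquad \overline X,\qquad J$$
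for the pullbacks to $S$ of $\mathcal U_g(r,r(g-1))$, $\mathcal{SU}_g(r,\cO)$ and $\mathcal U_g(1,g-1)$. All three projections to $S$ are called $\nu$. We use the following facts; for the first two see \cite{DN}, \cite{B}.

\begin{itemize}
\item[(a)] These spaces are normal, and are flat and projective over $S$ with integral fibers. Positive powers of $\Theta_r$ and $\cL$ have no higher cohomology on the fibers, by Kodaira vanishing. For $r\geq 2$, the stable locus $X\subset\overline X$ is smooth over $S$, and its complement has codimension at least $2$.
\item[(b)] The tensor product map $\tau:\overline X\times_SJ\to\mathcal U$ is finite \'etale, being a base change of the $r$th power map of Jacobians. Over each point of $S$, we have $\tau^{\star}\Theta_r\cong\cL\boxtimes\Theta_1^r$.
\item[(c)] Let $\pi$ be a family of smooth projective curves over a smooth base, and let $\mathcal F$ be a bundle with trivial determinant on the total space. Grothendieck--Riemann--Roch reads
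$$c_1(\mathbf R\pi_{\star}\mathcal F)=\pi_{\star}\ch_2(\mathcal F)+(\rank\mathcal F)\,\lambda .$$
This holds in the rational Picard group of the base. It also holds in the Dolbeault group $H^1(\Omega^1)$, with $\pi_{\star}$ given by integration along the fibers \cite{OTT}. The base need not be compact.
\end{itemize}

\subsection{The Jacobian}
We begin with the Main Formula in rank $1$.

\begin{lemma}\label{jac}
For $k\geq 1$, we have $\mu(\mathbb V_{1,k})=\frac{k-1}{2}\,\lambda$.
\end{lemma}

\proof
The relative tangent bundle of $J\to S$ is $\nu^{\star}\mathbb E^{\vee}$. By Grothendieck--Riemann--Roch, $\mathbb V_{1,k}$ has rank $k^g$ and slope
$$k\cdot\frac{\Theta_1^{g+1}}{(g+1)!}-\frac{\lambda}{2}.$$
The theta divisor trivializes the line bundle $\mathbb V_{1,1}$, so this expression vanishes at $k=1$.
\qed

\subsection{The tensor product map}
The Jacobian factor can now be split off.

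\begin{lemma}\label{split}
For $k\geq1$, we have $\mu(\mathbb V_{r,k})=\mu(\nu_{\star}\cL^k)+\frac{rk-1}{2}\,\lambda$.
\end{lemma}

\proof
By (b), the two sides of
\begin{equation}\label{pull}
\tau^{\star}\Theta_r\cong\cL\boxtimes\Theta_1^r
\end{equation}
differ at most by a line bundle from $S$. They agree on $\{\cO^{\oplus r}\}\times_S J$, so \eqref{pull} holds. Riemann--Roch on $S$ gives, for any fiber $\mathcal U_s$,
\begin{equation}\label{chi}
\rank\mathbb V_{r,k}=\chi(\mathcal U_s,\Theta_r^k),\qquad
\deg\mathbb V_{r,k}=\chi(\mathcal U,\Theta_r^k)-\chi(\cO_S)\,\chi(\mathcal U_s,\Theta_r^k).
\end{equation}
The same formulas apply to the pushforward of $\tau^{\star}\Theta_r^k$. A finite \'etale pullback multiplies Euler characteristics by its degree \cite[Section 1.1]{Lz}, and so does not change the slope. By \eqref{pull} and the K\"unneth formula,
$$\mu(\mathbb V_{r,k})=\mu(\nu_{\star}\cL^k\otimes\mathbb V_{1,rk}).$$
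Lemma \ref{jac} completes the proof.
\qed

\vskip.1in
Granting Theorem \ref{sl}, we obtain \eqref{main} from
$$-\frac{k(r^2-1)}{2(k+r)}+\frac{rk-1}{2}=\frac{r(k^2-1)}{2(k+r)}.$$
The expressions \eqref{chi} are valid for all $k\in\mathbb Z$ and are polynomial in $k$. This gives the last assertion of the Main Formula.

For Theorem \ref{pluri}, pass to a cover of $S$ over which there is a theta characteristic $\eta:S\to J$. Grothendieck--Riemann--Roch gives $\deg\eta^{\star}\Theta_1=\lambda/2$. Restricting \eqref{pull} along $\eta$ in rank $2r$, we find $\mathbb W_{2r,k}=\nu_{\star}\cL^k\otimes\eta^{\star}\Theta_1^{2rk}$. Therefore
$$\mu(\mathbb W_{2r,k})=\left(-\frac{k(4r^2-1)}{2(k+2r)}+rk\right)\lambda=\frac{k(2rk+1)}{2(k+2r)}\,\lambda .$$

\section{The universal bundle}

From now on $r\geq2$, and we work on the stable locus $\nu:X\to S$. Let
$$\pi:Y=\mathcal C\times_SX\to X$$
be the projection. A universal $SL_r$-bundle $\cE$ exists over the moduli stack, which is a gerbe over $X$ with finite band and has the same rational Picard group. Its projectivization and its bundle $\ad\cE$ of traceless endomorphisms descend to $Y$. Since stable bundles are simple, deformation theory and Serre duality give
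\begin{equation}\label{def}
T_{\nu}=R^1\pi_{\star}\ad\cE,\qquad
\Omega^1_{\nu}=\pi_{\star}(\ad\cE\otimes\omega_{\pi}),\qquad
\pi_{\star}\ad\cE=R^1\pi_{\star}(\ad\cE\otimes\omega_{\pi})=0 .
\end{equation}

\subsection{The canonical class}
We set $N=(\det\mathbb E)^{r^2-1}$.

\begin{lemma}\label{can}
The line bundle $\omega_{\nu}\otimes\cL^{2r}\otimes\nu^{\star}N^{-1}$ is torsion. Moreover, in $H^1(X,\Omega^1_X)$,
$$-2r\,c_1(\cL)=\pi_{\star}\ch_2(\ad\cE).$$
\end{lemma}

\proof
By \eqref{def}, we have $\omega_{\nu}=\det\mathbf R\pi_{\star}\ad\cE$, so (c) gives
\begin{equation}\label{grr}
c_1(\omega_{\nu})=\pi_{\star}\ch_2(\ad\cE)+\nu^{\star}c_1(N).
\end{equation}
On the stack, (c) and \eqref{defL} give $c_1(\cL)=-\pi_{\star}\ch_2(\cE)$. Since $\ch_2(\ad\cE)=2r\ch_2(\cE)$, the first claim follows. The second follows from the first by reading \eqref{grr} in Dolbeault cohomology.
\qed

\subsection{Curvature identities}
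All connections in this subsection are $C^{\infty}$ and compatible with the holomorphic structure. In a holomorphic frame, such a connection on $\cL$ has the form $d+A$ with $A=\sum A_j\,dx_j$ of type $(1,0)$. The $(1,1)$-part of its curvature is $\rho=\db A$. We regard $(1,1)$-forms as $(0,1)$-forms with values in the holomorphic cotangent bundle. For instance, $\rho(\xi)=\sum\xi_j\,\db A_j$ for a vector $\xi$ of type $(1,0)$.

\begin{proposition}\label{curv}
There is a connection on $\cL\to X$ with the following property. Over each coordinate chart $(U,s)$ of $S$, there are a $C^{\infty}$ vector field $v$ of type $(1,0)$ on $X$ and a holomorphic symmetric tensor $G:\Omega^1_X\to T_X$ such that
$$ds(v)=1,\qquad G(ds)=0,\qquad \rho(v)=0,\qquad \db v=-G\rho .$$
The products $v\otimes ds$ and $G\otimes ds$ do not depend on the coordinate.
\end{proposition}

\proof
We first choose a connection on the universal projective bundle which is holomorphic on every fiber of $\pi$. Over a Stein open set $B\subset X$, the obstruction to a relative holomorphic connection lies in $H^1(\pi^{-1}B,\ad\cE\otimes\omega_{\pi})$, see \cite{A}. This group vanishes by \eqref{def}. Extend these relative connections to $C^{\infty}$ connections over the sets $\pi^{-1}B$, and patch them by a partition of unity on $X$.

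Take local coordinates $(z,s)$ on $\mathcal C$ and $x_0=s,x_1,x_2,\ldots$ on $X$. Our connection has a traceless matrix $a=a_z\,dz+\sum a_j\,dx_j$, with
\begin{equation}\label{flat}
\partial_{\bar z}a_z=0 .
\end{equation}
The global $\ad\cE$-valued form $F=\db a$ therefore has no $d\bar z\wedge dz$ term:
\begin{equation}\label{F}
F=\sum_i\partial_{\bar x_i}a_z\;d\bar x_i\wedge dz+\sum_j\partial_{\bar z}a_j\;d\bar z\wedge dx_j+\sum_{i,j}\partial_{\bar x_i}a_j\;d\bar x_i\wedge dx_j .
\end{equation}
Consequently, if we lift a tangent vector of $X$ to $Y$, contract it with $F$, and restrict to the fiber $C$ of $\pi$, the result does not depend on the lift. In this way, the first two sums in \eqref{F} define global objects on $X$:
$$\phi=\sum_i d\bar x_i\otimes\left(\partial_{\bar x_i}a_z\,dz\right),\qquad
p(\partial_{x_j})=\left[\partial_{\bar z}a_j\,d\bar z\right]\in H^1(C,\ad\cE).$$
By \eqref{flat}, the coefficients of $\phi$ are holomorphic on $C$, so $\phi$ is a $(0,1)$-form with values in $\pi_{\star}(\ad\cE\otimes\omega_{\pi})$. The map $p:T_X\to T_{\nu}$ is a $C^{\infty}$ projection. Indeed, for $j\geq1$, the matrices $a_j$ differ on overlaps by the logarithmic $x_j$-derivatives of the transition matrices. Thus $\partial_{\bar z}a_j\,d\bar z$ is the Dolbeault representative of the deformation $\partial_{x_j}$; we fix the sign of the first identification in \eqref{def} accordingly. Let
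$$v=\partial_s-p(\partial_s)$$
be the unique lift of the coordinate vector field of $S$ to the kernel of $p$.

Next, we choose the connection on $\cL$. The Dolbeault class $\ch_2(\ad\cE)$ is represented by a nonzero constant multiple of $\tr(F\wedge F)$. Adding a global $(1,0)$-form to a connection on $\cL$ changes $\rho$ by an arbitrary $\db$-exact form. Hence, by Lemma \ref{can}, we can arrange that $\rho$ is a nonzero constant multiple of $\pi_{\star}\tr(F\wedge F)$. Only the product of the first two sums in \eqref{F} contributes to this fiber integral, so
$$\rho(\xi)=c\int_C\tr\big(\phi\wedge p(\xi)\big)$$
for a constant $c\neq0$. In particular, $\rho(v)=0$. We normalize Serre duality in \eqref{def} to be the pairing $c\int_C\tr$. Then the image of $\rho$ under $\Omega^1_X\to\Omega^1_{\nu}$ is $\phi$.

To define $G$, choose a $C^{\infty}$ lift of $\partial_s$ to $\mathcal C$ of type $(1,0)$, written locally as $\partial_s+m\,\partial_z$. On each curve $C$, the form $\kappa=\partial_{\bar z}m\;d\bar z\otimes\partial_z$ represents the Kodaira--Spencer class of $\partial_s$. Set
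$$G:H^0(C,\ad\cE\otimes\omega_C)\to H^1(C,\ad\cE),\qquad G\psi=-[\kappa\,\psi].$$
This is the cup product with a holomorphic section of $R^1\pi_{\star}T_{\pi}$, hence a holomorphic map $\Omega^1_{\nu}\to T_{\nu}$. It is symmetric, since $\int_C\kappa\tr(\psi\psi')$ is symmetric in $\psi$ and $\psi'$. Viewed as a map $\Omega^1_X\to T_X$, it satisfies $G(ds)=0$ and $G\rho=G\phi$. Both $v$ and $G$ depend linearly on $\partial_s$.

It remains to compute $\db v$. Over a coordinate chart of $X$, the vector field $\zeta=\partial_s+m\,\partial_z$ on $Y$ is defined along entire fibers of $\pi$. The section $p(\partial_s)$ is the fiberwise class of the $(0,1)$-form
$$\beta=F(\zeta)=\db a_0+m\,\db a_z,\qquad\text{for which}\qquad\db\beta=\db m\wedge\db a_z .$$
The $\bar x_i$-derivative of the fiberwise class of $\beta$ is the fiberwise class of the contraction of $\db\beta$ with $\partial_{\bar x_i}$. (To see this, pair with a holomorphic section of $\ad\cE\otimes\omega_{\pi}$, and use that $\db$ commutes with fiber integration.) By \eqref{flat}, this contraction restricts on $C$ to
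$$-\partial_{\bar z}m\;\partial_{\bar x_i}a_z\;d\bar z=-\kappa\,\phi(\partial_{\bar x_i}).$$
Hence $\db\big(p(\partial_s)\big)=G\phi=G\rho$, and $\db v=-G\rho$.
\qed

\section{The Laplacian and the slope calculation}

Let $P\to X$ be the complement of the zero section in $\cL^{\vee}$. A local holomorphic frame $y$ of $\cL$ is a fiber coordinate on $P$, and the Euler field is $e=y\,\partial_y$. Sections of $\cL^k$ are the functions $f$ on $P$ with $e(f)=kf$. We work over a chart $(U,s)$ of $S$.

\subsection{The symmetric tensor}
The connection of Proposition \ref{curv} lifts a vector $\xi$ of type $(1,0)$ on $X$ to the vector $\widetilde\xi=\xi+A(\xi)\,e$ on $P$. Lifting $v$ and both factors of $G$, we define the $\mathbb C^{\star}$-invariant symmetric tensor
$$Q=\widetilde G+\widetilde v\otimes e+e\otimes\widetilde v,\qquad Q:\Omega^1_P\to T_P .$$

\begin{lemma}\label{hol}
The tensor $Q$ is holomorphic, and $Q(ds)=e$.
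\end{lemma}

\proof
The second claim follows from $G(ds)=0$, $ds(v)=1$ and $ds(e)=0$. For the first, expand in the frame $y$:
$$Q=G+b\otimes e+e\otimes b+q\;e\otimes e,\qquad b=v+GA,\qquad q=2A(v)+A(GA).$$
Since $G$ is holomorphic and symmetric, Proposition \ref{curv} gives
$$\db b=\db v+G\rho=0,\qquad\db q=2\rho(v)+2A(\db v+G\rho)=0 .$$
Thus all coefficients of $Q$ are holomorphic.
\qed

\subsection{The volume form}
By Lemma \ref{can}, the line bundles $\omega_X\otimes\cL^{2r}$ and $\nu^{\star}(\omega_S\otimes N)$ become isomorphic after raising to a positive power. Fix such an isomorphism over all of $X$. Given a frame $n$ of $N$ over $U$, the section $ds\otimes n$ then corresponds, locally on $X$ and up to a root of unity, to a frame $\sigma\otimes y^{2r}$ of $\omega_X\otimes\cL^{2r}$. The holomorphic volume form
$$\vol=y^{2r}\,\frac{dy}{y}\wedge\sigma$$
on $P$ does not depend on the choice of $y$, because $\sigma$ has top degree on $X$. The divergence of a holomorphic vector field $Z$ is defined by
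$$d(\iota_Z\vol)=\dv(Z)\,\vol .$$
Roots of unity do not affect it, so it is well defined on the whole part of $P$ lying over $U$. We have
\begin{equation}\label{div}
\dv(e)=2r,\qquad\dv(hZ)=h\dv(Z)+Z(h).
\end{equation}

\subsection{Proof of Theorem \ref{sl}}
By (a) and the Hartogs theorem, holomorphic sections of $\nu_{\star}\cL^k$ over an open subset of $S$ are the same as holomorphic functions of degree $k$ on its preimage in $P$. For such a function $f$, put
$$D_nf=\frac{1}{2(k+r)}\,\dv(Q\,df)\;ds .$$
The function $\dv(Q\,df)$ is holomorphic by Lemma \ref{hol}. It has degree $k$, since $\mathbb C^{\star}$ preserves $Q$ and scales $\vol$ by constants. A change of the coordinate $s$ multiplies $ds$ and $\vol$ by the same function, and divides $Q$ by it. The form $\iota_{Q\,df}\vol$ is unchanged, and so is $D_nf$. Thus $D_n$ is defined wherever the frame $n$ is.

Let $u$ be a holomorphic function of $s$. By Lemma \ref{hol} and the symmetry of $Q$,
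$$Q\,du=u'e,\qquad(Q\,df)(u)=(Q\,du)(f)=k\,u'f .$$
Using \eqref{div}, we find
\begin{align*}
\dv\big(Q\,d(uf)\big)&=\dv(u\,Q\,df)+\dv(u'f\,e)\\
&=u\dv(Q\,df)+k\,u'f+(k+2r)\,u'f .
\end{align*}
Therefore $D_n(uf)=u\,D_nf+f\,du$, that is, $D_n$ is a holomorphic connection on $\nu_{\star}\cL^k$. If $u$ is invertible, replacing $n$ by $un$ multiplies $\vol$ by $u$, and adds $Z(u)/u$ to $\dv(Z)$. Taking $Z=Q\,df$, we obtain
\begin{equation}\label{gauge}
D_{un}=D_n+\frac{k}{2(k+r)}\,\frac{du}{u}.
\end{equation}

Finally, let $n$ be a nonzero meromorphic section of $N$ over $S$. By \eqref{gauge}, $D_n$ is a connection on $\nu_{\star}\cL^k$ with logarithmic poles, whose residue at $x\in S$ is the scalar $\frac{k}{2(k+r)}\,\mathrm{ord}_x(n)$. By the residue theorem, the degree of a bundle with a logarithmic connection is minus the sum of the traces of the residues. Hence
$$\mu(\nu_{\star}\cL^k)=-\frac{k}{2(k+r)}\,\deg N=-\frac{k(r^2-1)}{2(k+r)}\,\lambda .$$
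This proves Theorem \ref{sl}, and with it the Main Formula and Theorem \ref{pluri}.
\qed

\end{document}
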